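\documentclass[prd,aps,nofootinbib,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\begin{document}

\title{Optimal U-spin bounds on CPV in b-baryon four body decays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing predictions that carry the CP violation observed in $\Lambda_b^0\to pK^-\pi^+\pi^-$ over to $\Lambda_b^0\to p\pi^-\pi^+\pi^-$ add dynamical assumptions to U-spin symmetry. We obtain a relation that needs none. Let $A_K$ and $A_\pi$ be the asymmetries of the two decays in any common region of phase space, and let $R$ be the pion-to-kaon ratio of their rates there. In the U-spin limit we prove, for arbitrary strong phases and partial waves,
\begin{align}
\Big|A_\pi+\frac{A_K}{R}\Big|\le \sin2\theta_{12}\sin\delta\;\frac{\epsilon_s+\epsilon_d}{\sqrt R},\notag
\end{align}
where $\epsilon_{s,d}$ are fixed by the CP-averaged rates of four control channels. The CKM constant, equal to $0.40$, cannot be lowered. The known leading power relation is the case $\epsilon_s=\epsilon_d=0$. For the $\Delta^{++}$ component we find an equality that involves only $\Lambda_b^0$ decays. We also show that U-spin and the central values of present data confine $A_{CP}^{dir}(\Xi_b^0\to\Sigma^+\pi^-K^-K^+)$ between $-28\%$ and $-1.8\%$.
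\end{abstract}
\maketitle

\section{Introduction}

CP violation (CPV) in baryon decays offers a new test of the Cabibbo-Kobayashi-Maskawa (CKM) mechanism. It was established in 2025, when LHCb measured~\cite{LHCb25}
\begin{align}
A_{CP}^{dir}(\Lambda_b^0\to pK^-\pi^+\pi^-)&=(2.45\pm0.46\pm0.10)\%,\notag\\
A_{CP}^{dir}(\Lambda_b^0\to (p\pi^+\pi^-)K^-)&=(5.4\pm0.9\pm0.1)\%,\qquad m_{p\pi^+\pi^-}<2.7~{\rm GeV}.\label{data}
\end{align}
The natural next measurement replaces the kaon by a pion. This channel has been studied with $N\pi$ rescattering~\cite{WangYu} and in a quark model, which gives $-5.9\%$ for its $N^*\pi^-$ component~\cite{Hsiao}. A recent review is Ref.~\cite{Review}.

U-spin symmetry avoids such models. Two decays related by $d\leftrightarrow s$ have opposite CP rate differences~\cite{Gronau}, and this theorem has been applied widely to b-baryons~\cite{GR,WXZ,ZW,HLT,Roy,Chen}. Sums over complete multiplets extend it to mixed neutral states~\cite{Geng}. However, the exchange turns a proton into a $\Sigma^+$ and a $\Lambda_b^0$ into a $\Xi_b^0$. It therefore does not connect the two $\Lambda_b^0$ channels of interest.

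Two works bridge this gap with extra input. He, Liu and Tandean~\cite{HLT} neglect one amplitude and find $A_{CP}^{dir}(\Lambda_b^0\to p\pi^-\pi^+\pi^-)=(-12\pm3)\%$, while the measured value is $(1.1\pm2.6)\%$~\cite{LHCb19}. Chen, Wu, Xing and Zhu~\cite{Chen} keep the topologies selected by a power counting argument and set ratios of regional rates equal to ratios of total rates. They predict
\begin{align}
A_{CP}^{dir}(\Lambda_b^0\to (p\pi^+\pi^-)\pi^-)=(-12.99\pm2.83_{\rm exp}\pm2.59_{\rm U\text{-}spin}\pm0.65_{\rm power})\%.\label{old}
\end{align}
Both works, like Ref.~\cite{Roy}, also take the amplitude to be symmetric in the two negative mesons. Neither bounds the effect of the terms it drops.

In this work we keep every amplitude and prove an optimal bound on that effect in terms of measurable rates. The idea of limiting unknown amplitudes by flavor-related rates comes from $B$ meson physics~\cite{Fleischer,GLNQ,GGR}, and linear U-spin amplitude relations are treated systematically in Ref.~\cite{GGS}. Our main new result is the inequality in Eq.~\eqref{main}, together with its four body form in Eq.~\eqref{region}.

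Sec.~II brings the CKM dependence of the rates into a simple form. Sec.~III gives the complete amplitudes and their direct consequences. The main bound is proved in Sec.~IV, and Sec.~V contains the numerical predictions and the conclusion. The Appendix constructs amplitudes that reach the bounds. Exact U-spin is assumed unless stated otherwise.

\section{Theoretical framework}

The effective Hamiltonian for $b\to q$, with $q=d,s$, can be written as
\begin{align}
{\cal H}_{\rm eff}=\lambda_q^u\,O^u_q+\lambda_q^c\,O^c_q,\qquad \lambda_q^p=V_{pb}V_{pq}^*,
\end{align}
where $O^u_q$ and $O^c_q$ are U-spin doublets that include all penguin operators~\cite{Gronau}. A pair of U-spin conjugate decays thus shares one reduced amplitude $M=(M_u,M_c)$, a function of momenta and spins. The physical amplitudes and their CP conjugates, the latter taken at the mirrored configuration, are
\begin{align}
{\cal A}_q=\lambda_q^uM_u+\lambda_q^cM_c,\qquad \bar{\cal A}_q=\lambda_q^{u*}M_u+\lambda_q^{c*}M_c .
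\end{align}
For a region $\Omega$ of phase space we use the real scalar product $\langle f,g\rangle={\rm Re}\int_\Omega d\Phi\sum_{\rm spins}f^*g$ and define
\begin{align}
\Gamma_q(M)=\tfrac12\big(\|{\cal A}_q\|^2+\|\bar{\cal A}_q\|^2\big),\qquad
\Delta_q(M)=\tfrac12\big(\|{\cal A}_q\|^2-\|\bar{\cal A}_q\|^2\big).
\end{align}
The direct asymmetry is $A_{CP}^{dir}=\Delta_q/\Gamma_q$. When two mesons are identical, an event is counted once for each ordering of their momenta that lies in $\Omega$. Over the full phase space $\Gamma_q$ is then twice the decay width.

Since the Jarlskog invariant $J$ is nonzero, there are unique numbers $\alpha$ and $\beta$ such that $\lambda_d^p=\alpha\lambda_s^p+\beta\lambda_s^{p*}$ for both $p=u$ and $p=c$. It follows that
\begin{align}
{\cal A}_d=\alpha{\cal A}_s+\beta\bar{\cal A}_s,\qquad \bar{\cal A}_d=\beta^*{\cal A}_s+\alpha^*\bar{\cal A}_s,\qquad
\beta=\frac{\lambda_s^u\lambda_d^c-\lambda_s^c\lambda_d^u}{2i\,{\rm Im}(\lambda_s^u\lambda_s^{c*})}.\label{ab}
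\end{align}
The denominator of $\beta$ has modulus $2J$. The numerator has modulus $|V_{ub}V_{cb}||V_{us}V_{cd}-V_{ud}V_{cs}|$, which equals $|V_{ub}V_{cb}V_{tb}|$ by unitarity. In the standard parametrization, with the values of Ref.~\cite{PDG},
\begin{align}
\kappa\equiv\frac1{|\beta|}=\frac{2J}{|V_{ub}V_{cb}V_{tb}|}=\sin2\theta_{12}\sin\delta=0.400\pm0.005 .
\end{align}
Direct substitution gives ${\rm Im}(\lambda_d^u\lambda_d^{c*})=(|\alpha|^2-|\beta|^2)\,{\rm Im}(\lambda_s^u\lambda_s^{c*})$. Unitarity makes these two imaginary parts opposite, so $|\beta|^2-|\alpha|^2=1$.

Rephasing $\lambda_s^p\to e^{i\phi}\lambda_s^p$ and $\lambda_d^p\to e^{i\psi}\lambda_d^p$ changes no rate. It multiplies $\alpha$ by $e^{i(\psi-\phi)}$ and $\beta$ by $e^{i(\psi+\phi)}$, so both can be made positive. We may then write
\begin{align}
\alpha=\tfrac12(w-w^{-1}),\qquad \beta=\tfrac12(w+w^{-1}),\qquad \kappa\,(w+w^{-1})=2,\qquad w\simeq4.8 .
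\end{align}
Now introduce
\begin{align}
x_M=\frac{{\cal A}_s-\bar{\cal A}_s}{2\sqrt w},\qquad y_M=\frac{\sqrt w}{2}({\cal A}_s+\bar{\cal A}_s).
\end{align}
The map from $M$ to $(x_M,y_M)$ is linear and invertible. By Eq.~\eqref{ab}, the pair $({\cal A}_s,\bar{\cal A}_s)$ equals $y_M/\sqrt w\pm\sqrt w\,x_M$, and the pair $({\cal A}_d,\bar{\cal A}_d)$ equals $\sqrt w\,y_M\mp x_M/\sqrt w$. Hence
\begin{align}
\Gamma_s(M)&=w\|x_M\|^2+w^{-1}\|y_M\|^2,\notag\\
\Gamma_d(M)&=w^{-1}\|x_M\|^2+w\|y_M\|^2,\notag\\
\Delta_s(M)&=-\Delta_d(M)=2\langle x_M,y_M\rangle.\label{nf}
\end{align}
The last line contains the theorem of Ref.~\cite{Gronau}. The first two show that $\sqrt{\Gamma_s}$ and $\sqrt{\Gamma_d}$ are norms, and that $\Gamma_s\le w^2\Gamma_d$.

\section{U-spin analysis of b-baryon four body decay CPV}

We consider $B_b\to B\,h_1^-h_2^-h^+$ with the doublets $B_b=(\Lambda_b^0,\Xi_b^0)$, $B=(p,\Sigma^+)$, $h^-=(\pi^-,K^-)$ and $h^+=(\pi^+,K^+)$. The labels 1 and 2 refer to momenta. With $H^j$ denoting the Hamiltonian doublet, the most general invariant is
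\begin{align}
M=(B_b)^iH^j(h^+)^nB_k(h_1^-)_l(h_2^-)_m\big[&c_1\delta_i^k\delta_j^l\delta_n^m+c_2\delta_i^l\delta_j^k\delta_n^m+c_3\delta_i^m\delta_j^l\delta_n^k\notag\\
+&c_1'\delta_i^k\delta_j^m\delta_n^l+c_2'\delta_i^m\delta_j^k\delta_n^l+c_3'\delta_i^l\delta_j^m\delta_n^k\big].\label{tensor}
\end{align}
Bose symmetry requires only $c_i'=\Pi c_i$, where $\Pi$ exchanges the momenta of $h_1^-$ and $h_2^-$. The totally antisymmetric combination of the six tensors vanishes, so five amplitudes are independent. Three are even under $\Pi$ and two are odd. The odd ones are absent from the general amplitudes of Refs.~\cite{HLT,Roy,Chen}. Expanding Eq.~\eqref{tensor} gives Table~\ref{tab}.

\begin{table}[htbp]
\caption{Reduced amplitudes, with final states ordered as $B\,h_1^-h_2^-h^+$. The letter in brackets gives the transition $b\to d$ or $b\to s$.}\label{tab}
\renewcommand{\arraystretch}{1.25}
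\begin{tabular}{lll}\hline\hline
amplitude & proton channel & conjugate channel\\\hline
$D_0=\sum_i(c_i+c_i')$ & $\Lambda_b^0\to p\pi^-\pi^-\pi^+$ $[d]$ & $\Xi_b^0\to\Sigma^+K^-K^-K^+$ $[s]$\\
$D_1=c_1'+c_2'$ & $\Lambda_b^0\to pK^-\pi^-K^+$ $[d]$ & $\Xi_b^0\to\Sigma^+\pi^-K^-\pi^+$ $[s]$\\
$D_2=c_1+c_2$ & $\Lambda_b^0\to p\pi^-K^-K^+$ $[d]$ & $\Xi_b^0\to\Sigma^+K^-\pi^-\pi^+$ $[s]$\\\hline
$S_0=c_1+c_1'$ & $\Lambda_b^0\to pK^-K^-K^+$ $[s]$ & $\Xi_b^0\to\Sigma^+\pi^-\pi^-\pi^+$ $[d]$\\
$S_1=c_1+c_3$ & $\Lambda_b^0\to pK^-\pi^-\pi^+$ $[s]$ & $\Xi_b^0\to\Sigma^+\pi^-K^-K^+$ $[d]$\\
$S_2=c_1'+c_3'$ & $\Lambda_b^0\to p\pi^-K^-\pi^+$ $[s]$ & $\Xi_b^0\to\Sigma^+K^-\pi^-K^+$ $[d]$\\\hline
$E_0=c_2+c_2'$ & $\Xi_b^0\to pK^-K^-K^+$ $[d]$ & $\Lambda_b^0\to\Sigma^+\pi^-\pi^-\pi^+$ $[s]$\\
$E_1=c_2+c_3'$ & $\Xi_b^0\to pK^-\pi^-\pi^+$ $[d]$ & $\Lambda_b^0\to\Sigma^+\pi^-K^-K^+$ $[s]$\\
$E_2=c_2'+c_3$ & $\Xi_b^0\to p\pi^-K^-\pi^+$ $[d]$ & $\Lambda_b^0\to\Sigma^+K^-\pi^-K^+$ $[s]$\\\hline
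$F=c_3+c_3'$ & $\Xi_b^0\to pK^-K^-\pi^+$ $[s]$ & $\Lambda_b^0\to\Sigma^+\pi^-\pi^-K^+$ $[d]$\\\hline\hline
\end{tabular}
\end{table}

The table shows that the two amplitudes of interest differ by
\begin{align}
C\equiv D_0-S_1=S_2+E_0=E_1+D_1 .\label{C}
\end{align}
Thus the same $C$ is a sum of two $b\to s$ amplitudes and also a sum of two $b\to d$ amplitudes. This will allow both of its norms to be bounded by data.

A first consequence concerns the $\Delta^{++}$ resonances in $p\pi^+$. They are U-spin singlets, so the indices $k$ and $n$ are contracted and only $c_3$ and $c_3'$ contribute. Then $E_0=0$, and for this component
\begin{align}
\Delta_d(D_0)=-\Delta_s(S_1+S_2)\label{delta}
\end{align}
in every region. The left side is the CP rate difference of $\Lambda_b^0\to\Delta^{++}\pi^-\pi^-$. On the right, $S_1$ and $S_2$ describe the single decay $\Lambda_b^0\to\Delta^{++}K^-\pi^-$ at two points of its Dalitz plot. An amplitude analysis of this component of the observed channel therefore predicts the CPV of the pion channel point by point. Related U-spin relations for three body $B$ decays are discussed in Ref.~\cite{XLH}.

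A second consequence concerns $\Xi_b^0\to\Sigma^+\pi^-K^-K^+$. Its rate difference is fixed by Eq.~\eqref{data}, but its asymmetry depends on an unmeasured branching fraction ${\cal B}_\Sigma$~\cite{HLT,Chen}. To bound it, take $\Omega$ to be the full phase space and let $(\cdot,\cdot)$ be the scalar product that belongs to $\Gamma_d$. The two lifetimes are equal in the U-spin limit, and we absorb them into the norm. Then ${\cal B}_\Sigma=\Gamma_d(S_1)$, and
\begin{align}
{\cal B}_1&\equiv{\cal B}(\Lambda_b^0\to p\pi^-\pi^-\pi^+)=\tfrac12\Gamma_d(D_0),&
{\cal B}_2&\equiv{\cal B}(\Xi_b^0\to pK^-K^-K^+)=\tfrac12\Gamma_d(E_0),\notag\\
{\cal B}_3&\equiv{\cal B}(\Lambda_b^0\to pK^-\pi^-K^+)=\Gamma_d(D_1),&
{\cal B}_4&\equiv{\cal B}(\Xi_b^0\to pK^-\pi^-\pi^+)=\Gamma_d(E_1).
\end{align}
The exchange $\Pi$ is an isometry that fixes $D_0$ and $E_0$ and maps $S_1$ to $S_2$. Eq.~\eqref{C} gives $C+\Pi C=D_0+E_0$, and so $2(D_0,C)=\Gamma_d(D_0)+(D_0,E_0)$. Therefore
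\begin{align}
{\cal B}_\Sigma=\Gamma_d(D_0-C)=\Gamma_d(E_1+D_1)-(D_0,E_0).
\end{align}
The triangle and Cauchy-Schwarz inequalities bound this from above. For a lower bound, note that ${\cal B}_\Sigma$ is at least $\Gamma_d$ of the even part of $S_1$, which is $(D_0-E_0)/2$. We obtain
\begin{align}
\tfrac12\big(\sqrt{{\cal B}_1}-\sqrt{{\cal B}_2}\big)^2\;\le\;{\cal B}_\Sigma\;\le\;\big(\sqrt{{\cal B}_3}+\sqrt{{\cal B}_4}\big)^2+2\sqrt{{\cal B}_1{\cal B}_2}.\label{sigma}
\end{align}
The Appendix shows that, at the measured values of these four branching fractions, both ends can be reached.

\section{Bound on the dynamic corrections}

We now turn to the relation between the two $\Lambda_b^0$ channels. Let $D$ and $S$ be any two reduced amplitudes, and put $C=D-S$. Using $x_C=x_D-x_S$ and $y_C=y_D-y_S$, the quantity $X=\langle x_D,y_D\rangle-\langle x_S,y_S\rangle$ can be written in two ways:
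\begin{align}
X=\langle y_D,x_C\rangle+\langle x_S,y_C\rangle=\langle x_D,y_C\rangle+\langle y_S,x_C\rangle .\label{X}
\end{align}
By Eq.~\eqref{nf}, $\Delta_d(D)+\Delta_s(S)=-2X=-\kappa(w+w^{-1})X$. We use the first form of $X$ in the term with $w$ and the second form in the term with $w^{-1}$. This gives the identity
\begin{align}
\Delta_d(D)+\Delta_s(S)=-\kappa\Big[w\langle y_D,x_C\rangle+w^{-1}\langle x_D,y_C\rangle\Big]-\kappa\Big[w\langle x_S,y_C\rangle+w^{-1}\langle y_S,x_C\rangle\Big].
\end{align}
The first bracket is the scalar product of $(\sqrt w\,y_D,\,x_D/\sqrt w)$ and $(\sqrt w\,x_C,\,y_C/\sqrt w)$. Their squared lengths are $\Gamma_d(D)$ and $\Gamma_s(C)$. The second bracket is the scalar product of $(\sqrt w\,x_S,\,y_S/\sqrt w)$ and $(\sqrt w\,y_C,\,x_C/\sqrt w)$, with squared lengths $\Gamma_s(S)$ and $\Gamma_d(C)$. The Cauchy-Schwarz inequality then yields
\begin{align}
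\big|\Delta_d(D)+\Delta_s(S)\big|\le\kappa\Big[\sqrt{\Gamma_d(D)\,\Gamma_s(C)}+\sqrt{\Gamma_s(S)\,\Gamma_d(C)}\Big].\label{main}
\end{align}
No expansion in $C$ has been made, and the result holds for any final state. The special case $S=0$ is a bound on one conjugate pair, of the kind studied in Ref.~\cite{Fleischer}.

We apply Eq.~\eqref{main} with $D=D_0$ and $S=S_1$. Write $\Gamma_\pi=\Gamma_d(D_0)$, $\Gamma_K=\Gamma_s(S_1)$ and $R=\Gamma_\pi/\Gamma_K$, and let $A_\pi$ and $A_K$ be the corresponding asymmetries. Bounding the two norms of $C$ through Eq.~\eqref{C} and dividing by $\Gamma_\pi$, we find
\begin{align}
\Big|A_\pi+\frac{A_K}{R}\Big|\le\kappa\,\frac{\epsilon_s+\epsilon_d}{\sqrt R},\label{region}
\end{align}
where
\begin{align}
\epsilon_s&=\frac{\sqrt{\Gamma(\Lambda_b^0\to(p\pi^+K^-)\pi^-)}+\sqrt{\Gamma(\Lambda_b^0\to(\Sigma^+\pi^+\pi^-)\pi^-)}}{\sqrt{\Gamma_K}},\notag\\
\epsilon_d&=\frac{\sqrt{\Gamma(\Xi_b^0\to(p\pi^+\pi^-)K^-)}+\sqrt{\Gamma(\Lambda_b^0\to(pK^+\pi^-)K^-)}}{\sqrt{\Gamma_\pi}}.\label{eps}
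\end{align}
The meson outside the parentheses is $h_1^-$. All rates are CP-averaged and refer to the same region $\Omega$, which is arbitrary. The Appendix shows that no smaller constant can replace $\kappa$ in Eq.~\eqref{main} or Eq.~\eqref{region}.

The $\Sigma^+$ channel can be avoided. Since $\Gamma_s\le w^2\Gamma_d$, its rate may be replaced by $w^2\,\Gamma(\Xi_b^0\to(pK^+K^-)K^-)$, after which every channel contains a proton. For the $\Delta^{++}$ component, the second term in each line of Eq.~\eqref{eps} vanishes.

At low $m_{p\pi^+\pi^-}$, the power counting of Ref.~\cite{Chen} keeps only the unprimed $c_1$ and $c_3$. By Table~\ref{tab}, all four control channels then vanish, and Eq.~\eqref{region} reduces to $A_\pi=-A_K/R$. This is the relation behind Eq.~\eqref{old}. Eq.~\eqref{region} remains true whether or not that power counting is accurate.

If the conjugate rates $\Gamma_s(D)$ and $\Gamma_d(S)$ are also known, the exact allowed range can be given. For each of $M=D,S,C$, Eq.~\eqref{nf} determines
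\begin{align}
\|x_M\|^2=\frac{w\Gamma_s(M)-w^{-1}\Gamma_d(M)}{w^2-w^{-2}},\qquad
\|y_M\|^2=\frac{w\Gamma_d(M)-w^{-1}\Gamma_s(M)}{w^2-w^{-2}}.\label{len}
\end{align}
The law of cosines then fixes the angle $\varphi_x$ between $x_D$ and $x_S$, and the angle $\varphi_y$ between $y_D$ and $y_S$. Let $\vartheta_M$ be the angle between $x_M$ and $y_M$, so that $\Delta_s(M)=-\Delta_d(M)=2\|x_M\|\|y_M\|\cos\vartheta_M$. The triangle inequality for angles gives
\begin{align}
|\vartheta_D-\vartheta_S|\le\varphi_x+\varphi_y .\label{angle}
\end{align}
When $\varphi_x+\varphi_y\le\min(\vartheta_S,\pi-\vartheta_S)$, every value in this range occurs, as shown in the Appendix. For the $\Delta^{++}$ component, all six rates needed here belong to final states with a proton.

\section{Prediction and conclusion}

We first test Eq.~\eqref{main} in a system whose control channels are already measured. For $\bar B^0\to\pi^+\pi^-$ and $\bar B^0\to\pi^+K^-$, the difference $C$ is the annihilation amplitude, which is dropped in the classic relation of Ref.~\cite{DH}. In the U-spin limit it is the whole reduced amplitude of both $\bar B^0\to K^+K^-$ and $\bar B_s^0\to\pi^+\pi^-$. In the order named, the four branching fractions are $5.4$, $20$, $0.08$ and $0.72$ in units of $10^{-6}$, and $A_{CP}^{dir}(\pi^+K^-)=-8.3\%$~\cite{PDG}. These central values give
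\begin{align}
7\%\le A_{CP}^{dir}(\bar B^0\to\pi^+\pi^-)\le55\%,
\end{align}
while experiment finds $(31\pm3)\%$. The bound fixes the correct sign with no assumption on the annihilation amplitude.

For the baryon region in Eq.~\eqref{data}, the bound becomes
\begin{align}
\Big|A_{CP}^{dir}(\Lambda_b^0\to(p\pi^+\pi^-)\pi^-)+\frac{(5.4\pm0.9)\%}{R}\Big|\le\frac{0.40\,(\epsilon_s+\epsilon_d)}{\sqrt R}.\label{pred}
\end{align}
At the central value of $A_K$, the asymmetry must be negative whenever $\epsilon_s+\epsilon_d<0.135/\sqrt R$. Conversely, a vanishing or positive asymmetry would force the control channels to appear at this level. Eq.~\eqref{pred} revises the earlier predictions in three ways.
\begin{enumerate}
\item[A.] Eq.~\eqref{old} uses $R=0.416$ and estimates the neglected terms at $5\%$. For $\epsilon_s=\epsilon_d=0.05$, Eq.~\eqref{pred} allows a shift of $6.2$ percentage points, and the Appendix gives amplitudes that produce $6.1$ at first order. The quoted power error of $0.65$ points is thus about nine times too small when the strong phases of these terms are unknown.

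\item[B.] The ratio $R$ must be measured in the region itself. The windows $m_{ph^-}<2$~GeV and $m_{\pi^+\pi^-}<1.64$~GeV of Ref.~\cite{LHCb19} illustrate this. They contain $21\%$ of the raw $p\pi^-\pi^+\pi^-$ yield but $47\%$ of the raw $pK^-\pi^+\pi^-$ yield, so regional and total ratios can differ by a factor of two.

\item[C.] If $E_0$ is neglected, as in Ref.~\cite{HLT}, Eq.~\eqref{delta} holds for the whole final state. It gives $A_{CP}^{dir}(\Lambda_b^0\to p\pi^-\pi^+\pi^-)=-11.8\%\times\xi$, where $\xi=\Delta_s(S_1+S_2)/[4\Delta_s(S_1)]$. Ref.~\cite{HLT} has $S_1=S_2$ and hence $\xi=1$. If instead $S_1$ and $S_2$ populate disjoint regions, then $\xi=1/2$. The disagreement with the measured asymmetry therefore tests these extra assumptions together with U-spin, and not U-spin alone.
\end{enumerate}

Finally, we evaluate Eq.~\eqref{sigma}. The inputs, in units of $10^{-6}$, are~\cite{PDG,LHCb17}
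\begin{align}
&{\cal B}_1=20.8\pm2.1,\qquad f{\cal B}_2=0.17\pm0.09,\qquad {\cal B}_3=4.0\pm0.6,\qquad f{\cal B}_4=1.9\pm0.4,\notag\\
&{\cal B}(\Lambda_b^0\to pK^-\pi^+\pi^-)=50\pm5 .
\end{align}
Here $f$ is the production ratio of $\Xi_b^0$ to $\Lambda_b^0$. We take $f=0.067\pm0.021$ from the $\Xi_b^-$ measurement of Ref.~\cite{LHCbf}, which uses SU(3) as an input, and assume equal production of the two $\Xi_b$ states. With linear propagation of uncorrelated errors,
\begin{align}
(4.4\pm1.6)\times10^{-6}&\le{\cal B}(\Xi_b^0\to\Sigma^+\pi^-K^-K^+)\le(68\pm17)\times10^{-6},\notag\\
(-28\pm12)\%&\le A_{CP}^{dir}(\Xi_b^0\to\Sigma^+\pi^-K^-K^+)\le(-1.8\pm0.6)\%.
\end{align}
Previously this asymmetry was either left in terms of an unknown rate~\cite{Chen} or obtained by dropping amplitudes~\cite{HLT}.

Two limitations remain. First, to our knowledge the regional values of $R$, $\epsilon_s$ and $\epsilon_d$ have not been published, so Eq.~\eqref{pred} cannot yet be turned into a numerical interval. Second, we have not bounded U-spin breaking. Eq.~\eqref{main} itself stays valid when the symmetry is broken, but $C$ then acquires an extra term. Its relative norms add to $\epsilon_s$ and $\epsilon_d$, and they may well be comparable to the control channel contributions.

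In conclusion, we have replaced the leading power relation between $\Lambda_b^0\to(p\pi^+\pi^-)K^-$ and $\Lambda_b^0\to(p\pi^+\pi^-)\pi^-$ by an inequality that follows from U-spin and CKM unitarity alone. It holds in every region, includes all partial waves, and has the optimal constant $\sin2\theta_{12}\sin\delta$. We have also obtained an exact $\Lambda_b^0$ relation for the $\Delta^{++}$ component and a two-sided bound on the CPV of $\Xi_b^0\to\Sigma^+\pi^-K^-K^+$. The missing inputs to Eq.~\eqref{pred} are CP-averaged regional rates, and they can all be taken from final states with a proton that LHCb already reconstructs.

\appendix
\section{The construction of extremal amplitudes}

Choose a part of $\Omega$ whose image under $\Pi$ lies outside $\Omega$. Let the amplitudes be supported on this part and its image, and keep only $c_3$ and $c_3'$. Inside $\Omega$, the functions $S=S_1=c_3$ and $C=S_2=E_1=c_3'$ are then arbitrary and independent, while $D_1=E_0=0$. Consequently $\epsilon_s^2=\Gamma_s(C)/\Gamma_K$ and $\epsilon_d^2=\Gamma_d(C)/\Gamma_\pi$. Because $M\mapsto(x_M,y_M)$ is invertible, the vectors $x_S,y_S,x_C,y_C$ can be chosen freely.

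\textit{Optimality of $\kappa$.} For any $S$, take $x_C=\mu y_S$ and $y_C=\mu x_S$ with $\mu$ real. Then $\Gamma_s(C)=\mu^2\Gamma_d(S)$ and $\Gamma_d(C)=\mu^2\Gamma_s(S)$. Eq.~\eqref{X} gives
\begin{align}
\Delta_d(D)+\Delta_s(S)=-2\mu\big(\|x_S\|^2+\|y_S\|^2\big)+O(\mu^2)=-\kappa\mu\big[\Gamma_d(S)+\Gamma_s(S)\big]+O(\mu^2).
\end{align}
The right side of Eq.~\eqref{main} equals $\kappa|\mu|[\Gamma_d(S)+\Gamma_s(S)]+O(\mu^2)$. The ratio of the two sides tends to one as $\mu\to0$, for either sign of $\mu$ and for every $S\neq0$. Hence $\kappa$ cannot be lowered.

\textit{Equal relative corrections.} Take $x_C=\epsilon\|x_S\|\,y_S/\|y_S\|$ and $y_C=\epsilon\|y_S\|\,x_S/\|x_S\|$. To first order, $\epsilon_s=\epsilon_d=|\epsilon|$ and $A_\pi+A_K/R=-4\epsilon\|x_S\|\|y_S\|/\Gamma_\pi$. For $R=0.416$, Eq.~\eqref{len} gives $\|x_S\|^2=0.205\,\Gamma_K$ and $\|y_S\|^2=0.078\,\Gamma_K$. With $|\epsilon|=0.05$ the shift is $6.1$ percentage points.

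\textit{The range in Eq.~\eqref{angle}.} Place the four vectors in one plane. Tilt $x_D$ from $x_S$ by $\varphi_x$ and $y_D$ from $y_S$ by $\varphi_y$, either both inward or both outward. Under the stated condition this gives $\vartheta_D=\vartheta_S\mp(\varphi_x+\varphi_y)$. Rotating $x_D$ about $x_S$ and $y_D$ about $y_S$ through a third dimension joins the two configurations and preserves all six rates and $\Delta_s(S)$. Every intermediate value follows by continuity.

\textit{The ends of Eq.~\eqref{sigma}.} Here all five amplitudes are used, over the full phase space. By Table~\ref{tab}, we may choose freely the even functions $D_0$ and $E_0$, the odd part of $C$, and the function $D_1$. The even part of $C$ is $(D_0+E_0)/2$, and $E_1=C-D_1$.

For the upper end, take $E_0$ antiparallel to $D_0$, adjust the odd part so that $\sqrt{\Gamma_d(C)}=\sqrt{{\cal B}_3}+\sqrt{{\cal B}_4}$, and take $D_1$ parallel to $C$. This is possible if
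\begin{align}
|\sqrt{{\cal B}_1}-\sqrt{{\cal B}_2}|/\sqrt2\le\sqrt{{\cal B}_3}+\sqrt{{\cal B}_4}.
\end{align}
For the lower end, take $E_0$ parallel to $D_0$ and let $C$ be even. A splitting $C=D_1+E_1$ with the required norms exists if
\begin{align}
|\sqrt{{\cal B}_3}-\sqrt{{\cal B}_4}|\le(\sqrt{{\cal B}_1}+\sqrt{{\cal B}_2})/\sqrt2\le\sqrt{{\cal B}_3}+\sqrt{{\cal B}_4}.
\end{align}
At the central values, in units of $10^{-3}$, these conditions read $2.1\le7.3$ and $3.3\le4.4\le7.3$. Both hold. Further inputs, such as the $b\to s$ rates, may narrow the interval.

\end{document}
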